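\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cci}{C_c^{\infty}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\hbar}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Quantization of integrable Lie algebroids]{A short proof of the
quantization theorem for integrable Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsman and Ramazan showed that the full and the reduced $C^*$-algebra of
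a Lie groupoid each give a strict deformation quantization of the dual of
its Lie algebroid. We give an elementary proof of this theorem and of its
semi-strict companion. Dirac's condition comes from an algebraic identity
for left-invariant vector fields, so that the first-order term of the
deformed product is never computed. Continuity of the norm at $\h=0$ comes
from the $C^*$-identity and Plancherel's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Dirac proposed that quantization should turn Poisson brackets into
commutators divided by $i\h$. Deformation quantization \cite{BFFLS} asks
for this only in the limit $\h\to0$. In Rieffel's version of the theory
\cite{Ri2} the limit is taken in norm, inside a continuous field of
$C^*$-algebras. Group $C^*$-algebras were among the first examples
\cite{Ri3}, and Landsman conjectured that the $C^*$-algebra of any Lie
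groupoid $G$ quantizes the dual $A^*$ of its Lie algebroid. The work of
Landsman \cite{La} and Ramazan \cite{Ra1} settled the conjecture, and their
joint paper \cite{LR} gives the result in its final form.

The argument of \cite{LR} has two substantial parts. The first is the
continuity of the field at $\h=0$. It is deduced from a theory of
continuous fields of groupoids, which rests on Renault's disintegration
theorem, Blanchard's results on $C_0(T)$-algebras \cite{Bl}, and
amenability. An alternative route goes through primitive ideal spaces
\cite{La}. The second part is Dirac's condition. For this one expands the
groupoid product by a Baker--Campbell--Hausdorff formula \cite{Ra2},
differentiates the Haar system, and compares the outcome with a coordinate
formula for the Fourier transform of the Poisson bracket. A related
commutator formula, for principal symbols, was obtained by Nistor,
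Weinstein and Xu \cite{NWX} from the classical pseudodifferential calculus
on the fibers of $G$.

Our proof uses none of these tools. Its geometric input is that convolution
of functions concentrated within distance $O(\h)$ of the units depends
smoothly on $\h$, and becomes convolution in the fibers of $A$ at $\h=0$.
Two short estimates then give the limit of the norm. The same input shows
that the commutator divided by $i\h$ has a limit, which is a biderivation.
To recognize a biderivation at a point $\theta\in A^*$, it suffices to test
it on multiples of fiberwise affine functions vanishing at $\theta$. Such
affine functions are quantized by left-invariant differential operators of
order one, whose commutators are given by the very definition of the Lie
algebroid.

Several ingredients are borrowed. The admissible families of section
\ref{adm} are, near $\h=0$, the test functions on the tangent groupoid of
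Connes \cite{Co} and Hilsum--Skandalis \cite{HS}. The rescaling argument
used there is the usual one for deformations to the normal cone \cite{DS}.
The Poisson algebra and the quantization map are Landsman's \cite{La}.
Estimating the full norm from above and the reduced norm from below is
Rieffel's strategy \cite{Ri1}, suggested for groupoids by Skandalis (see
\cite{La}). Our upper estimate is a polynomial growth argument going back
to Hulanicki \cite{Hu}. Invariant vector fields rescaled by $\h$ are
familiar from \cite{NWX}, and the passage from a symbol identity to Dirac's
condition in norm is as in \cite{LR}. We are not aware of an earlier source
for the identification of the bracket in section \ref{dirac}, or for the
construction of the semi-strict product in section \ref{weyl}.

The two theorems are stated in section \ref{sdq}, after the necessary
definitions, and are proved in sections \ref{adm}--\ref{dirac}.

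\section{Lie groupoids and their $C^*$-algebras}\label{prel}
We fix notation; see \cite{Re1,DS} for background. Let $G$ be a Hausdorff,
second countable Lie groupoid with base $M\subset G$, source $s$, range
$r$, and range fibers $G^x=r^{-1}(x)$. Its Lie algebroid is
$A=(\ker Tr)|_M$, of rank $p$. The projections of $A$ and $A^*$ onto $M$
are both called $\tau$. A section $X$ of $A$ extends to a left-invariant
vector field $X^L$ tangent to the $G^x$. The bracket and the anchor $\rho$
are defined by
\begin{equation}\label{alg}
[X,Y]^L=[X^L,Y^L],\qquad (\rho(X)\phi)\circ s=X^L(\phi\circ s)
\quad(\phi\in C^\infty(M)).
\end{equation}
Write $\tilde X$ for $X$ viewed as a fiberwise linear function on $A^*$,
and view functions on $M$ as functions on $A^*$. We call the functions
$\tilde X+\phi$ \emph{affine}; here $\phi$ may be complex-valued. The
canonical Poisson structure on $A^*$ is characterized by
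\begin{equation}\label{pb}
\{\tilde X+\phi,\tilde Y+\psi\}=\widetilde{[X,Y]}+\rho(X)\psi-\rho(Y)\phi .
\end{equation}

Choose a smooth family $(\mu^x)$ of Lebesgue measures on the fibers $A_x$.
Left translation turns it into a smooth left Haar system $(\lambda^x)$ on
$G$. The space $\cci(G)$ is a $*$-algebra under
\[
(a*b)(\gamma)=\int_{G^{r(\gamma)}}a(\eta)\,b(\eta^{-1}\gamma)\,
d\lambda^{r(\gamma)}(\eta),\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.
\]
Put $\|a\|_1=\sup_x\int|a|\,d\lambda^x$ and
$\|a\|_I=\max(\|a\|_1,\|a^*\|_1)$. The norm of $C^*(G)$ is the supremum
over all $*$-representations bounded by $\|\cdot\|_I$.\footnote{This is
the standard definition \cite{Re1,DS}. The intrinsic description in
\cite[\S3]{LR}, by half-densities and continuous representations, is well
known to give the same algebra; see \cite{Re2} for the equivalence of the
two classes of representations.} The norm $\|a\|_r$ of $C_r^*(G)$ is the
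supremum over $x\in M$ of the norms of the operators $b\mapsto a*b$ on
$L^2(s^{-1}(x))$. In this Hilbert space $b$ has squared norm $(b^**b)(x)$.

From now on $B$ denotes either $C^*(G)$ or $C_r^*(G)$, with norm
$\|\cdot\|$. All we need to know about this $C^*$-norm is that
\begin{equation}\label{norms}
\|a\|_r\le\|a\|\le\|a\|_I,\qquad
(b^**a^**a*b)(x)\le\|a\|_r^2\,(b^**b)(x).
\end{equation}

The fiberwise Fourier transform of $k\in\cci(A)$ is
\[
\F k(\theta)=\int_{A_x}k(\xi)\,e^{-i\langle\theta,\xi\rangle}\,d\mu^x(\xi)
\qquad(\theta\in A_x^*).
\]
It takes fiberwise convolution to the pointwise product, and the involution
$k^*(\xi)=\overline{k(-\xi)}$ to complex conjugation. Hence the space of
Paley--Wiener functions
\[
\CP=\F(\cci(A))
\]
is a $*$-subalgebra of $C_0(A^*)$, dense by the Stone--Weierstrass theorem.
We write $\check f=\F^{-1}f$. Each $A_x^*$ carries the measure dual to
$\mu^x$, so that the inversion and Plancherel formulae hold without
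constants.

\section{Strict deformation quantization}\label{sdq}
The following notions are those of \cite[\S4]{LR}, with parameter set $\R$.

\begin{Definition}\label{field}
A continuous field of $C^*$-algebras over $\R$ with fibers $B_\h$ is a
$C^*$-algebra $C$ with surjective $*$-homomorphisms $C\to B_\h$,
$c\mapsto c_\h$, subject to three conditions for each $c\in C$. The
function $\h\mapsto\|c_\h\|$ lies in $C_0(\R)$; its supremum is $\|c\|$;
and for each $\chi\in C_0(\R)$ some element of $C$ has the values
$\chi(\h)c_\h$.
\end{Definition}

\begin{Definition}
A strict deformation quantization of a Poisson manifold $P$ is given by
such a field with $B_0=C_0(P)$, a dense Poisson $*$-algebra
$\CP\subset C_0(P)$, and a linear map $\CQ:\CP\to C$. The values
$\CQ_\h(f)=\CQ(f)_\h$ must satisfy $\CQ_0(f)=f$,
$\CQ_\h(\bar f)=\CQ_\h(f)^*$, and Dirac's condition
\begin{equation}\label{D}
\lim_{\h\to0}\big\|(i\h)^{-1}[\CQ_\h(f),\CQ_\h(g)]-\CQ_\h(\{f,g\})\big\|=0 .
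\end{equation}
\end{Definition}

\begin{Theorem}[{\cite[Theorem 4.4]{LR}}]\label{main1}
For every Lie groupoid $G$, the Poisson manifold $A^*$ has a strict
deformation quantization over $\R$ with $B_\h=C^*(G)$ for all $\h\ne0$. It
also has one with $B_\h=C_r^*(G)$ for all $\h\neq0$.
\end{Theorem}

\begin{Definition}
A semi-strict deformation quantization of $P$ equips a dense Poisson
$*$-algebra $\CP\subset C_0(P)$, for each $\h\in\R$, with an associative
product $\times_\h$, an involution, and a $C^*$-seminorm $\|\cdot\|_\h$.
At $\h=0$ these must be the structures of $C_0(P)$, each function
$\h\mapsto\|f\|_\h$ must be continuous, and
\begin{equation}\label{D2}
\lim_{\h\to0}\big\|(i\h)^{-1}(f\times_\h g-g\times_\h f)-\{f,g\}\big\|_\h=0 .
\end{equation}
\end{Definition}

\begin{Theorem}[{\cite[Theorem 4.6]{LR}}]\label{main2}
For every Lie groupoid $G$, the Poisson manifold $A^*$ has a semi-strict
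deformation quantization over $\R$.
\end{Theorem}

Section \ref{adm} introduces a symbol map, and section \ref{cf} uses it to
build the field. Section \ref{weyl} supplies the remaining data of both
theorems. Section \ref{dirac} proves that $\CP$ is closed under the Poisson
bracket and that Dirac's condition holds.

\section{Admissible families and their symbols}\label{adm}
Choose a Euclidean metric on $A$. By left translation it gives a Riemannian
metric on each $G^x$. The exponential maps $A_x\to G^x$ combine into a
diffeomorphism $E:V\to W$ from a neighbourhood of the zero section of $A$
onto a neighbourhood of $M$ in $G$, with $r\circ E=\tau$. We have
$E^*\lambda^x=J\mu^x$, where $J$ is smooth on $V$ and equals $1$ on the
zero section.

Let $\ell(\gamma)\in[0,\infty]$ be the distance from $r(\gamma)$ to
$\gamma$ in $G^{r(\gamma)}$. Left translations are isometries, so
$\ell(\gamma\eta)\le\ell(\gamma)+\ell(\eta)$. For compact $K\subset M$ put
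\[
A(K,t)=\{\xi\in A:\tau(\xi)\in K,\ |\xi|\le t\}.
\]
For small $t$, the Gauss lemma gives
$E(A(K,t))=\{\gamma:r(\gamma)\in K,\ \ell(\gamma)\le t\}$.

\begin{Definition}
A family $a=(a_\h)_{\h\ne0}$ in $\cci(G)$ is admissible if there is a
function $k\in\cci(\R\times A)$, called a profile of $a$, such that for all
small $\h\ne0$
\begin{equation}\label{prof}
a_\h(E(\xi))=|\h|^{-p}k(\h,\xi/\h)\quad(\xi\in V),\qquad
a_\h=0\text{ outside }W.
\end{equation}
Its symbol is $\sigma(a)=\F(k(0,\cdot))\in\CP$. The space of admissible
families is called $\CA$.
\end{Definition}

The symbol is well defined, because
$k(0,\xi)=\lim_{\h\to0}|\h|^pa_\h(E(\h\xi))$.

We need one fact from calculus. Let $\Psi$ be a smooth map into $A$,
defined near the zero section of a vector bundle over $M$, with
$\Psi(0_x)=0_x$ for all $x$. Then
\[
\Psi_\h(\xi)=\h^{-1}\Psi(\h\xi)
\]
extends smoothly in $(\h,\xi)$ across $\h=0$, and $\Psi_0$ is a linear
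bundle map. Indeed, if $\Psi=(y,w)$ in local trivializations, then
$\Psi_\h(x,\xi)=\big(y(x,\h\xi),\int_0^1\partial_\xi w(x,t\h\xi)\,\xi\,dt\big)$.

We apply this to the map
$\Phi(\xi,\zeta)=E^{-1}\big(E(\zeta)^{-1}E(\xi)\big)$ on $A\oplus A$.
Since $\Phi(\xi,0)=\xi$, and $\Phi(\xi,\xi)$ lies in the zero section,
linearity forces
\begin{equation}\label{phi}
\Phi_0(\xi,\zeta)=\xi-\zeta .
\end{equation}

By a \emph{chart} we mean a map $E\circ\Psi$, where $\Psi$ is as above, is
defined near the zero section of $A$, and has $\Psi_0=\mathrm{id}$. The
derivative of $\Psi$ is then invertible along the zero section. As in the
tubular neighbourhood theorem, we shrink the domain so that $\Psi$ is a
diffeomorphism onto an open subset of $V$.

\begin{Lemma}\label{chart}
If $a$ satisfies \eqref{prof} with some chart in place of $E$, then $a$ is
admissible, and its symbol is still $\F(k(0,\cdot))$.
\end{Lemma}
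\begin{proof}
The map $\Theta(\h,\xi)=(\h,\Psi_\h(\xi))$ is a diffeomorphism between
open neighbourhoods of $\{0\}\times A$; its inverse is obtained in the same
way from $\Psi^{-1}$. It fixes $\{0\}\times A$ pointwise. After a cutoff in
$\h$, the function $k$ is supported in the domain of $\Theta$. Then
$k\circ\Theta^{-1}$, extended by zero, is a profile of $a$.
\end{proof}

\begin{Proposition}\label{symb}
Under the operations of $\cci(G)$, applied for each $\h$, the space $\CA$
is a $*$-algebra. The map $\sigma:\CA\to\CP$ is a surjective
$*$-homomorphism with kernel $\h\CA$.
\end{Proposition}
\begin{proof}
Given $f\in\CP$, take $k(\h,\xi)=\chi(\h)\check f(\xi)$, where
$\chi\in\cci(\R)$ has small support and $\chi(0)=1$. Then \eqref{prof},
used for all $\h\neq0$, defines a family with symbol $f$. A profile
vanishes at $\h=0$ exactly when it is divisible by $\h$ in
$\cci(\R\times A)$, which identifies the kernel.

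Let $a,b\in\CA$ have profiles $k,l$, both supported in $\R\times A(K,R)$.
By \eqref{phi}, $\xi\mapsto E(-\xi)^{-1}=E(\Phi(0,-\xi))$ is a chart. In
this chart $a^*$ has the profile $\overline{k(\h,-\xi)}$. So $a^*\in\CA$
and $\sigma(a^*)=\overline{\sigma(a)}$ by Lemma \ref{chart}.

For small $\h$, subadditivity of $\ell$ shows that $a_\h*b_\h$ is supported
in $E(A(K,2R|\h|))$. Let $\xi$ range over a relatively compact open
neighbourhood of $A(K,2R)$, and put $x=\tau(\xi)$. For small $\h$, the
substitution $\eta=E(\h\zeta)$ gives
\[
|\h|^p(a_\h*b_\h)(E(\h\xi))=\int_{A_x}k(\h,\zeta)\,
l\big(\h,\Phi_\h(\xi,\zeta)\big)\,J(\h\zeta)\,d\mu^x(\zeta).
\]
The right-hand side is smooth in $(\h,\xi)$ across $\h=0$, and it vanishes
for $\xi\notin A(K,2R)$. Extended by zero and cut off in $\h$, it is a
profile of $a*b$. By \eqref{phi}, its value at $\h=0$ is the fiberwise
convolution of $k(0,\cdot)$ and $l(0,\cdot)$. Thus
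$\sigma(a*b)=\sigma(a)\sigma(b)$.
\end{proof}

\section{The continuous field}\label{cf}
\begin{Proposition}\label{limit}
For every $a\in\CA$ one has
$\lim_{\h\to0}\|a_\h\|=\|\sigma(a)\|_\infty$.
\end{Proposition}
\begin{proof}
Let $f=\sigma(a)$, and let $k$ be a profile of $a$. As $\h\to0$,
\[
\|a_\h\|_1=\sup_x\int_{A_x}|k(\h,\xi)|\,J(\h\xi)\,d\mu^x(\xi)
\ \longrightarrow\ \|\check f\|_1:=\sup_x\int_{A_x}|\check f|\,d\mu^x .
\]
The limit for $a^*$ is the same. Hence $\limsup\|a_\h\|\le\|\check f\|_1$
by \eqref{norms}. Apply this inequality to $(a^**a)^n$, whose symbol is
$f_n=|f|^{2n}$. If $\check f$ is supported in $A(K,R)$, then $\check f_n$
is supported in $A(K,2nR)$, whose fibers have volume $O(n^p)$. The
$C^*$-identity, the Cauchy--Schwarz inequality and Plancherel's theorem give
\[
\limsup_{\h\to0}\|a_\h\|^{2n}\le\|\check f_n\|_1
\le c\,n^{p/2}\sup_x\|f_n\|_{L^2(A_x^*)}
\le c'\,n^{p/2}\,\|f\|_\infty^{2n-1},
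\]
with $c,c'$ independent of $n$. Taking $2n$-th roots and letting
$n\to\infty$, we obtain $\limsup\|a_\h\|\le\|f\|_\infty$.

For the lower bound, put $L=\liminf\|a_\h\|_r$. By \eqref{prof} and Fourier
inversion, every $d\in\CA$ satisfies
$|\h|^pd_\h(x)\to\int_{A_x^*}\sigma(d)$ for each $x\in M$. Take $b\in\CA$
with any prescribed symbol $g\in\CP$. Apply the second part of
\eqref{norms} to $a_\h$ and $b_\h$, multiply by $|\h|^p$, and let
$\h\to0$. This gives
\[
\int_{A_x^*}|fg|^2\le L^2\int_{A_x^*}|g|^2 .
\]
The restrictions of such $g$ are dense in $L^2(A_x^*)$, so $|f|\le L$ on
$A_x^*$. As $x$ is arbitrary, $\|f\|_\infty\le L\le\liminf\|a_\h\|$.
\end{proof}

Put $B_0=C_0(A^*)$, and $B_\h=B$ for $\h\in\R^*=\R\setminus\{0\}$. Let
$C^0$ consist of the sections $(c_\h)_{\h\in\R}$, $c_\h\in B_\h$, with the
following two properties:
\begin{enumerate}
\item $\h\mapsto c_\h$ is continuous on $\R^*$ and tends to $0$ as
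$|\h|\to\infty$;
\item there is $a\in\CA$ with $\sigma(a)=c_0$ and
$\lim_{\h\to0}\|c_\h-a_\h\|=0$.
\end{enumerate}
To check continuity we use the following observation. A family that is
jointly smooth on $\R^*\times G$, with supports in a fixed compact set
locally in $\h$, is continuous for $\|\cdot\|_I$, and hence in $B$.

\begin{Corollary}\label{cont}
The completion $C$ of $C^0$ in the norm $\sup_\h\|c_\h\|$ is a continuous
field of $C^*$-algebras over $\R$ with fibers $B_\h$.
\end{Corollary}
\begin{proof}
By Propositions \ref{symb} and \ref{limit}, $C^0$ is a $*$-algebra, and
$\h\mapsto\|c_\h\|$ lies in $C_0(\R)$ for each $c\in C^0$. It is stable
under multiplication by $\chi\in C_0(\R)$: replace $a$ by $\chi(0)a$ in
(2). These properties pass to uniform limits. Evaluation at $\h\ne0$ is
onto because $C_0(\R^*,B)\subset C^0$. The families constructed at the
start of the proof of Proposition \ref{symb} show that the range of
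evaluation at $0$ contains $\CP$. This range is also closed, so it is
$B_0$.
\end{proof}

\section{Weyl quantization}\label{weyl}
Fix a chart $E^W$ with $E^W(-\xi)=E^W(\xi)^{-1}$. By \eqref{phi}, one such
chart is
\[
E^W(\xi)=E(-\xi/2)^{-1}E(\xi/2)=E\big(\Phi(\xi/2,-\xi/2)\big).
\]
The Weyl exponential of \cite{La,LR}, built by the same formula from a
connection on $A$, is another. We may take the domain $V'$ of $E^W$ to be
symmetric and contained in $\{|\xi|<1\}$. Choose a real, even
$\kappa\in C^\infty(A)$ that is supported in $V'$ and equals $1$ near the
zero section. Define $T:\cci(A)\to\cci(G)$ by
\[
Tk=(\kappa k)\circ(E^W)^{-1},
\]
extended by zero. Then $T(k^*)=(Tk)^*$. Finally, choose a strictly positive
$\chi\in C_0(\R)$ equal to $1$ on $[-1,1]$. For $f\in\CP$ put
\begin{equation}\label{Q}
\CQ_0(f)=f,\qquad
\CQ_\h(f)=\chi(\h)\,|\h|^{-p}\,T\big(\check f(\cdot/\h)\big)\quad(\h\ne0).
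\end{equation}

These maps are linear and preserve the involution. By Lemma \ref{chart},
the family $(\CQ_\h(f))_{\h\ne0}$ is admissible with symbol $f$. It is
continuous on $\R^*$. It tends to $0$ at infinity, because the functions
$T(\check f(\cdot/\h))$ are uniformly bounded and supported in a fixed
compact set. Hence $\CQ(f)\in C$, and we have all the data of Theorem
\ref{main1}.

For Theorem \ref{main2} we must carry the product of $B$ back to $\CP$,
although the range of $\CQ_\h$ need not be an algebra. The recipe of
\cite[\S8]{LR} uses cutoffs in $\h$ that depend on the two factors, and we
do not see how to obtain a bilinear product from it. We enlarge the range
instead, using the part of $A$ far from the zero section. If $p=0$, the
Poisson bracket vanishes and the undeformed structure proves Theorem
\ref{main2}. So assume $p\ge1$.

\begin{Lemma}\label{onto}
There are surjective $*$-preserving linear maps $\CQ'_\h:\CP\to\cci(G)$,
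$\h\neq0$, such that for each $f$ the map $\h\mapsto\CQ'_\h(f)\in B$ is
continuous and agrees with $\CQ_\h(f)$ for small $\h$.
\end{Lemma}
\begin{proof}
Identify $A$ isometrically with $U\times\R^p$ over a coordinate ball
$U\subset M$. For $j\ge1$ put $U_j=U\times\{|\xi-2je_1|<1\}$. The sets
$V',\pm U_1,\pm U_2,\dots$ are pairwise disjoint, and a compact subset of
$A$ meets only finitely many of them. Each $U_j$ is diffeomorphic to
$\R^{\dim G}$. Since $G$ is second countable, there are open embeddings
$\psi_j:U_j\to G$ and functions $\kappa_j\in\cci(U_j)$ such that the sets
$\psi_j(\{\kappa_j\ne0\})$ cover $G$. Extending each summand by zero, put
\[
Sk=\sum_j(\kappa_jk)\circ\psi_j^{-1},\qquad T'k=Tk+Sk+(S(k^*))^* .
\]
The map $T'$ is linear and $*$-preserving, and it agrees with $T$ on
functions supported in $V'$. By a partition of unity, each $a\in\cci(G)$
equals $Sk$ for some $k\in\cci(\bigcup_jU_j)$. For this $k$ we have $Tk=0$
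and $S(k^*)=0$, so $T'k=a$. Now use $T'$ in place of $T$ in \eqref{Q}.
\end{proof}

For $\h\neq0$ choose a $*$-preserving linear right inverse $L_\h$ of
$\CQ'_\h$, by choosing a real-linear one on the self-adjoint parts. Take
complex conjugation as the involution on $\CP$, and put
\[
f\times_\h g=L_\h\big(\CQ'_\h(f)*\CQ'_\h(g)\big),\qquad
\|f\|_\h=\|\CQ'_\h(f)\| .
\]
Then $\CQ'_\h(f\times_\h g)=\CQ'_\h(f)*\CQ'_\h(g)$. Both bracketings of a
triple product therefore equal
$L_\h(\CQ'_\h(f)*\CQ'_\h(g)*\CQ'_\h(h))$. Also
$\overline{f\times_\h g}=\bar g\times_\h\bar f$, and $\|\cdot\|_\h$ is a
$C^*$-seminorm. The function $\h\mapsto\|f\|_\h$ is continuous on $\R$ by
Lemma \ref{onto} and Proposition \ref{limit}. For small $\h$ the norms in
\eqref{D} and \eqref{D2} coincide.

Both theorems are thus reduced to the inclusion $\{\CP,\CP\}\subset\CP$
and condition \eqref{D}.

\section{Proof of Dirac's condition}\label{dirac}
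To an affine function $u=\tilde X+\phi$ we attach the operator
\[
(D_ua)_\h=-i\h\,X^La_\h+(\phi\circ s)\,a_\h .
\]

\begin{Lemma}\label{mult}
Let $u,v$ be affine and $a,b\in\CA$. Then $D_ua\in\CA$, and
\[
\sigma(D_ua)=u\,\sigma(a),\qquad D_u(a*b)=a*D_ub,\qquad
D_vD_u-D_uD_v=i\h\,D_{\{u,v\}} .
\]
\end{Lemma}
\begin{proof}
Since $r\circ E=\tau$, the pullback of $X^L$ by $E$ is tangent to the
fibers of $A$. Its value at $\xi\in V$ is thus a vector
$X'(\xi)\in A_{\tau(\xi)}$, and $X'(0_x)=X(x)$. If $a$ has profile $k$,
then $D_ua$ has a profile given near $\h=0$ by
\[
-i\,(\partial_{X'(\h\xi)}k)(\h,\xi)+\phi\big(s(E(\h\xi))\big)\,k(\h,\xi),
\]
where $\partial$ is the directional derivative in the fiber. At $\h=0$ its
Fourier transform is $u\,\sigma(a)$. The second formula holds because $X^L$
and $\phi\circ s$ are invariant under left translations. The third is
\eqref{alg} combined with \eqref{pb}.
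\end{proof}

The next statement is Hadamard's lemma for Paley--Wiener functions. It does
not involve the groupoid.

\begin{Lemma}\label{div}
Let $\theta\in A^*$. Every $f\in\CP$ with $f(\theta)=0$ is a finite sum of
products $ug$, where $g\in\CP$ and $u$ is affine with $u(\theta)=0$.
\end{Lemma}
\begin{proof}
Let $N$ be the space of such sums. Trivialize $A$ over a neighbourhood $U$
of $x=\tau(\theta)$. Write the points of $A^*|_U$ as $(y,z)$, with
$\theta=(x,t)$. Choose $\phi,\phi'\in\cci(U)$ with $\phi(x)=1$ and
$\phi'=1$ on $\supp\phi$. As $(1-\phi)f\in N$, we may replace $f$ by
$\phi f$.

Take $w\in\F(\cci(\R))$ with $w(0)=1$. For $0\le j\le p$ put
\[
f_j(y,z)=w(z_1-t_1)\cdots w(z_j-t_j)\,f(y,t_1,\dots,t_j,z_{j+1},\dots,z_p).
\]
These functions lie in $\CP$, since fixing a variable of $f$ amounts to
integrating $\check f$ against a character. We have $f_0=f$. Moreover
$f_p\in N$, being the product of the affine function $y\mapsto f(y,t)$ and
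$\phi'(y)\prod_jw(z_j-t_j)\in\CP$.

Finally, $g=f_{j-1}-f_j$ vanishes where $z_j=t_j$. This means that
$e^{-it_j\xi_j}\check g$ has integral zero along every line in the
$\xi_j$-direction. Its primitive in that direction, starting from
$-\infty$, is therefore a function $k\in\cci(A)$. Then
$\check g=(\partial_{\xi_j}-it_j)(e^{it_j\xi_j}k)$, so that
$g=\phi'(y)(z_j-t_j)\,\F(ie^{it_j\xi_j}k)\in N$. Summing over $j$ gives
$f\in N$.
\end{proof}

Since $\CP$ is commutative, Proposition \ref{symb} shows that
$[a,b]/i\h\in\CA$ for all $a,b\in\CA$.

\begin{Proposition}\label{key}
For all $a,b\in\CA$ one has $\sigma([a,b]/i\h)=\{\sigma(a),\sigma(b)\}$.
\end{Proposition}
\begin{proof}
If $a=\h a'$ with $a'\in\CA$, the left-hand side is $-i\sigma([a',b])=0$.
So it depends only on $f=\sigma(a)$ and $g=\sigma(b)$; call it
$\beta(f,g)$. Like the commutator, $\beta$ is bilinear and antisymmetric,
and it satisfies the Leibniz rule. Fix $\theta\in A^*$ and put
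$\Delta(f,g)=\beta(f,g)(\theta)-\{f,g\}(\theta)$. We must show that
$\Delta=0$.

Let $u,v$ be affine. The families
\[
c=D_ua*b-a*D_ub,\qquad d=D_vb*a-a*D_vb
\]
have symbol zero, so they lie in $\h\CA$. (Each $D$ acts only on the letter
that follows it.) By Lemma \ref{mult},
\[
D_vc=D_ua*D_vb-a*D_vD_ub,\qquad D_ud=D_vb*D_ua-a*D_uD_vb .
\]
Subtracting, we obtain
\begin{equation}\label{id}
[D_ua,D_vb]=D_vc-D_ud+i\h\;a*D_{\{u,v\}}b .
\end{equation}
Divide by $i\h$ and take symbols:
\[
\beta(uf,vg)=v\,\sigma(c/i\h)-u\,\sigma(d/i\h)+\{u,v\}fg .
\]
If $u(\theta)=v(\theta)=0$, only the last term survives at $\theta$, and
there it equals $\{uf,vg\}$. By Lemma \ref{div}, $\Delta$ therefore
vanishes whenever both of its arguments vanish at $\theta$.

To finish, choose $h\in\CP$ with $h(\theta)=1$ and put $e=2h-h^2$. Then
$e(\theta)=1$, and the Leibniz rule gives
$\Delta(e,\cdot)=(2-2h(\theta))\Delta(h,\cdot)=0$. Hence, for all
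$f,g\in\CP$,
\[
\Delta(f,g)=\Delta\big(f-f(\theta)e,\ g-g(\theta)e\big)=0 .\qedhere
\]
\end{proof}

As $\sigma$ maps $\CA$ onto $\CP$, the proposition shows that $\CP$ is
closed under the Poisson bracket. It also shows that the admissible family
\[
(i\h)^{-1}[\CQ_\h(f),\CQ_\h(g)]-\CQ_\h(\{f,g\})
\]
has symbol zero. By Proposition \ref{limit} its norm tends to $0$. This is
\eqref{D}, and Theorems \ref{main1} and \ref{main2} are proved. \qed

\section{Examples and comments}
\begin{Example}
If $G$ is a Lie group, the group exponential is a chart and can serve as
$E^W$. For small $\h$, formula \eqref{Q} is then the prescription of
\cite{Ri3}. If $G=\R^n\times\R^n$ is the pair groupoid, one has
$E^W(x,\xi)=(x-\xi/2,x+\xi/2)$. For small $\h$, the operator $\CQ_\h(f)$
has the kernel
\[
(2\pi|\h|)^{-n}\int f\Big(\frac{x+y}2,\theta\Big)
e^{i\langle\theta,y-x\rangle/\h}\,d\theta .
\]
This is Weyl's formula with momentum $-\theta$, in accordance with the sign
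$\{\theta_j,x_j\}=1$ in \eqref{pb}.
\end{Example}

\begin{remark}
The family at the end of section \ref{dirac} lies in $\h\CA$, so the error
in \eqref{D} is $O(\h)$. Also, the norm entered only through \eqref{norms}.
Theorem \ref{main1} therefore holds for every $C^*$-completion of $\cci(G)$
between the reduced and the full one.
\end{remark}

We did not need the tangent groupoid itself, but our field is the one that
it defines in \cite[Theorem 6.4]{LR}. Recall from \cite{HS,DS} that the
tangent groupoid $\hat G$ is the Lie groupoid formed by $G(0)=A$ and
$G(\h)=G$, $\h\ne0$. Near $\h=0$ it is parametrized by
$(\h,\xi)\mapsto(\h,E(\h\xi))$. Its Haar system is $\mu$ on $G(0)$ and
$|\h|^{-p}\lambda$ on $G(\h)$.

\begin{Proposition}
The algebra $C$ of Corollary \ref{cont} is isomorphic to $C^*(\hat G)$ if
$B=C^*(G)$, and to $C_r^*(\hat G)$ if $B=C_r^*(G)$.
\end{Proposition}
\begin{proof}
For $F\in\cci(\hat G)$, the family $a_\h=|\h|^{-p}F|_{G(\h)}$ is
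admissible. Together with its symbol it defines $j(F)\in C^0$, and $j$ is a
$*$-homomorphism. Its range contains $\cci(\R^*\times G)$, and its values
at $\h=0$ exhaust $\CP$. So the range is dense in $C$.

It remains to see that $j$ is isometric. The norm of $j(F)_t$ is the full,
respectively reduced, norm of $F|_{G(t)}$; for $t=0$ this is the standard
identification $C^*(A)=C_r^*(A)=C_0(A^*)$. The reduced case follows, since
the regular representations of $\hat G$ are those of the $G(t)$.

In the full case $j$ is contractive, because restriction to $G(t)$ does not
increase $\|\cdot\|_I$. Conversely, let $\pi$ be an irreducible
representation of $C^*(\hat G)$. The algebra $C_0(\R)$ acts nondegenerately
by central multipliers. By Schur's lemma there is $t\in\R$ with
$\pi(\phi F)=\phi(t)\pi(F)$ for all $\phi\in\cci(\R)$. The function
$\h\mapsto\|F|_{G(\h)}\|_I$ is continuous, so concentrating $\phi$ at $t$
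gives $\|\pi(F)\|\le\|F|_{G(t)}\|_I$. Thus $\pi$ factors through an
$I$-bounded representation of $\cci(G(t))$, and
$\|\pi(F)\|\le\|j(F)_t\|$.
\end{proof}

\begin{thebibliography}{BFFLS}
\bibitem[BFFLS]{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz and
D. Sternheimer, \emph{Deformation theory and quantization I}, Ann. Physics
\textbf{111} (1978), 61--110.
\bibitem[Bl]{Bl} E. Blanchard, \emph{D\'eformations de $C^*$-alg\`ebres de
Hopf}, Bull. Soc. Math. France \textbf{124} (1996), 141--215.
\bibitem[Co]{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press,
1994.
\bibitem[DS]{DS} C. Debord and G. Skandalis, \emph{Lie groupoids,
pseudodifferential calculus and index theory}, arXiv:1907.05258.
\bibitem[HS]{HS} M. Hilsum and G. Skandalis, \emph{Morphismes $K$-orient\'es
d'espaces de feuilles et fonctorialit\'e en th\'eorie de Kasparov}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{20} (1987), 325--390.
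\bibitem[Hu]{Hu} A. Hulanicki, \emph{On the spectral radius of hermitian
elements in group algebras}, Pacific J. Math. \textbf{18} (1966), 277--287.
\bibitem[La]{La} N.P. Landsman, \emph{Lie groupoid $C^*$-algebras and Weyl
quantization}, Comm. Math. Phys. \textbf{206} (1999), 367--381.
\bibitem[LR]{LR} N.P. Landsman and B. Ramazan, \emph{Quantization of Poisson
algebras associated to Lie algebroids}, Contemp. Math. \textbf{282} (2001),
159--192. Our references are to the version arXiv:math-ph/0001005.
\bibitem[NWX]{NWX} V. Nistor, A. Weinstein and P. Xu,
\emph{Pseudodifferential operators on differential groupoids}, Pacific J.
Math. \textbf{189} (1999), 117--152.
\bibitem[Ra1]{Ra1} B. Ramazan, \emph{Quantification par d\'eformation des
vari\'et\'es de Lie--Poisson}, thesis, Universit\'e d'Orl\'eans, 1998.
\bibitem[Ra2]{Ra2} B. Ramazan, \emph{Une formule de type
Baker--Campbell--Hausdorff pour les groupo\"{\i}des de Lie},
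arXiv:math/0001149.
\bibitem[Re1]{Re1} J. Renault, \emph{A Groupoid Approach to $C^*$-Algebras},
Lecture Notes in Math. 793, Springer, 1980.
\bibitem[Re2]{Re2} J. Renault, \emph{Repr\'esentation des produits crois\'es
d'alg\`ebres de groupo\"{\i}des}, J. Operator Theory \textbf{18} (1987),
67--97.
\bibitem[Ri1]{Ri1} M.A. Rieffel, \emph{Continuous fields of $C^*$-algebras
coming from group cocycles and actions}, Math. Ann. \textbf{283} (1989),
631--643.
\bibitem[Ri2]{Ri2} M.A. Rieffel, \emph{Deformation quantization of
Heisenberg manifolds}, Comm. Math. Phys. \textbf{122} (1989), 531--562.
\bibitem[Ri3]{Ri3} M.A. Rieffel, \emph{Lie group convolution algebras as
deformation quantizations of linear Poisson structures}, Amer. J. Math.
\textbf{112} (1990), 657--685.
\end{thebibliography}
\end{document}
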